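\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rel}{\operatorname{Re}}
\newcommand{\hJ}{\hat J}

\begin{document}

\title{Optimal oracle inequality for aggregation of noncommuting classifiers under low noise condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the aggregation of $M$ classifiers when the $n$ observations are quantum systems. Evaluating one classifier on an observation may then destroy it for the others, so empirical risk minimization and the usual exponential weights are not available. We show that this costs only a constant factor, at every noise level. We construct an explicit measurement, with no tuning parameter, that satisfies an oracle inequality with leading constant one and the optimal classical residual. This holds in every dimension, for every dictionary and for every margin parameter $\kappa$. If the Bayes rule is in the dictionary, excess risk $\epsilon$ therefore needs of order $(\log M)/\epsilon^{2-1/\kappa}$ copies, whereas earlier bounds for general dictionaries are of order at least $\epsilon^{-2}$. As an application, we obtain a classifier that adapts to the margin and to the size of the best quantum circuit.
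\end{abstract}

\section{Introduction}

Let $\cH$ be a Hilbert space of finite dimension. An observation is a quantum system in $\cH$ together with a label $Y\in\{-1,1\}$. It is described by two positive semidefinite operators $\rho_+,\rho_-$ with $\tr(\rho_++\rho_-)=1$. Here $\rho_y$ is the state of the system given $Y=y$, multiplied by the probability of this label. We write
$$\rho=\rho_+\oplus\rho_-,\qquad \rho^X=\rho_++\rho_-,\qquad \Delta=\rho_+-\rho_- .$$
The state $\rho$ is unknown and the sample is $\rho^{\otimes n}$. A \emph{procedure} is a measurement on the sample, that is, a family of positive semidefinite operators $\Pi_j$ with sum $I$. It returns $j$ with probability $\tr(\rho^{\otimes n}\Pi_j)$. Throughout, Hermitian operators are compared in the semidefinite order, and a scalar stands for that multiple of $I$.

A \emph{prediction rule} is a Hermitian operator $f$ on $\cH$ with $-1\le f\le 1$. It predicts the label by the measurement $\{(I+f)/2,(I-f)/2\}$. Its \emph{misclassification error} is
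$$R(f)=\tr(\rho L_f)=\frac{1-\tr(\Delta f)}2,\qquad\text{where } L_f=\frac{I-f}2\oplus\frac{I+f}2 .$$
The minimum $R^*$ is attained by the \emph{Bayes rule} $f^*=\operatorname{sign}(\Delta)$, with $\operatorname{sign}(0)=1$ \cite{hel}. The \emph{excess risk} is $\cE(f)=R(f)-R^*$. When all operators are diagonal, this is ordinary binary classification, and $2\cE(f)$ is the excess hinge risk of the $[-1,1]$-valued function $f$.

Given a dictionary $\cF=\{f_1,\dots,f_M\}$, we want to do as well as its best element, whose excess risk is $\cE_\cF=\min_j\cE(f_j)$. Since $R$ is affine, $\cE_\cF$ is also the minimum over the convex hull of $\cF$. The attainable accuracy depends on the noise. We use the following form of the assumption of Mammen and Tsybakov \cite{mt,tsy}.

\medskip\noindent{\bf (MA) Margin assumption.} {\it The state $\rho$ satisfies MA($\kappa$), with $\kappa\ge1$ and constant $c_0$, if every prediction rule $f$ satisfies}
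\begin{equation}\label{MA}
\tr\big(\rho^X(f-f^*)^2\big)\le c_0\,\cE(f)^{1/\kappa}.
\end{equation}

For classical data, Lecu\'e \cite{lec} showed that aggregation with exponential weights has expected excess risk at most $\cE_\cF+C\gamma$, where
\begin{equation}\label{gamma}
\gamma=\gamma(\cF,\rho,n,\kappa)=\sqrt{\frac{\cE_\cF^{1/\kappa}\log M}{n}}+\Big(\frac{\log M}{n}\Big)^{\frac{\kappa}{2\kappa-1}},
\end{equation}
and that this residual is optimal. His procedure does not use $\kappa$. Like the empirical risk minimizers of \cite{tsy,mn}, it starts by evaluating all $M$ rules on the same observations. The fast rate comes from the fact that two good rules make nearly the same errors on these observations.

If the $f_j$ do not commute, their errors have no joint distribution, and this first step is impossible. Splitting the sample among groups of compatible rules, as in \cite{hps}, can cost a factor $M$. Following Aaronson's work on shadow tomography \cite{aar}, B\u adescu and O'Donnell \cite{bo} showed that a measurement with a large expectation can be found among $M$ candidates with $O((\log M)^2/\epsilon^2)$ copies. Their method was adapted to risk minimization in \cite{fqr}. The analysis of Chen, O'Donnell, Pelecanos and Wright \cite{copw} reduces the cost of one such search to $O((\log M)/\epsilon^2)$. For estimating all $M$ risks, the best published dimension-free bound is $O((\log M)^2/\epsilon^2)$ \cite{jhl,gpstw}.

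All these results concern the slow rate $n^{-1/2}$. No method based only on estimates of the risks with uniform additive accuracy can improve on it, since estimating even one risk to within $\epsilon$ takes of order $\epsilon^{-2}$ copies. To our knowledge, no fast rate with logarithmic dependence on $M$ was known for general noncommuting dictionaries.

We prove the following results.
\begin{enumerate}
\item For arbitrary bounded loss operators, one explicit measurement satisfies the variance-dependent risk bound that Bernstein's inequality gives for classical empirical risk minimization.
\item Under MA($\kappa$), this measurement attains the residual (\ref{gamma}) with leading constant one. It uses neither $\kappa$ nor $c_0$, and the bound does not depend on the dimension. No additional logarithmic factor appears.
\item Applying it twice gives a classifier adaptive to the margin and to the complexity of the model.
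\end{enumerate}
As in \cite{lec}, the bounds are in expectation. We do not estimate all $M$ risks, and we make no claim about running time.

Section~\ref{oracle} describes the procedure and states the oracle inequalities. Section~\ref{adapt} deals with adaptivity, and Section~\ref{proofs} contains the proofs.

\section{Oracle Inequality}\label{oracle}

It is convenient to solve a more general problem. Let $\rho$ be any state on a finite-dimensional space. Let $M\ge2$, and let $D_{jk}$, $1\le j,k\le M$, be known Hermitian operators of norm at most one. Candidate $j$ claims that $\tr(\rho D_{jk})\le0$ for all $k$. We measure the violation of this claim by
\begin{equation}\label{score}
s_j=\max_k s(D_{jk}),\qquad s(D)=\frac{\mu_+^2}{v+\mu_+},\qquad \mu=\tr(\rho D),\quad v=\tr(\rho D^2),
\end{equation}
where $\mu_+=\max(\mu,0)$ and $s(D)=0$ if $\mu\le0$. For aggregation we take $D_{jk}=L_{f_j}-L_{f_k}$, so the claim of $j$ is that $f_j$ is the best rule in the dictionary.

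If $n=1$, the procedure returns any index. Otherwise, put
$$N=\lfloor n/2\rfloor,\qquad m=\lfloor N/M^2\rfloor,\qquad \theta=1/250 .$$

\medskip\noindent{\it Step 1: scales.} For each pair $(j,k)$, apply the measurement $\{D_{jk}^2,I-D_{jk}^2\}$ to $m$ fresh copies. Let $T_{jk}$ be one plus the number of times the first outcome occurs. This uses at most $N$ copies. If $M^2>N$, it uses none and $T_{jk}=1$.

\medskip\noindent{\it Step 2: weights.} For each $i\in\mathbb Z$ with $2^i\le\sqrt{T_{jk}}$, define
$$\lambda_{jki}=\frac{2^i}{16\sqrt{T_{jk}}},\qquad X_{jki}=\Big(\exp\big(\lambda_{jki}D_{jk}-4\lambda_{jki}^2D_{jk}^2\big)\Big)^{\otimes N}.$$
Then put
\begin{equation}\label{weights}
Z_j=I+\sum_{k,i}\frac{2^{-|i|}}{3M}X_{jki},\qquad A_j=Z_j^{-\theta},\qquad S=\sum_{j=1}^MA_j .
\end{equation}
The coefficients of the $X_{jki}$ have sum at most one, and the series converges in norm.

\medskip\noindent{\it Step 3: selection.} On $N$ fresh copies, apply the measurement
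\begin{equation}\label{povm}
\Pi_j=\int_0^\infty(S+u)^{-1}A_j(S+u)^{-1}\,du,\qquad j=1,\dots,M,
\end{equation}
and call its outcome $\hJ$. This is a measurement because $\int_0^\infty S(S+u)^{-2}du=I$.

\medskip
The operator $Z_j$ collects the evidence against candidate $j$. When all operators commute, $\Pi_j=A_j/S$, so $\hJ$ is drawn from exponential weights on the scores $\log Z_j$. The weights involve only differences of losses, which are the quantities whose variance is controlled by the margin assumption. Step 1 serves only to avoid a $\log\log n$ term when $M$ is small.

Several ingredients come from earlier work. Selection through pairwise tests goes back to Le Cam and Birg\'e \cite{bir}, and exponential weights on test statistics were used by Baraud and Birg\'e \cite{bb}. Mixing second-order exponential statistics over $\lambda$ appears in \cite{kve}. The normalization (\ref{povm}) is the one in the decoder of Beigi and Tomamichel \cite{bt}. The analysis uses Pickl's counting operator \cite{pic}, which was brought to quantum data analysis in \cite{copw}. The new step is Lemma~\ref{key}, a variance-dependent lower bound on the anticommutator of this operator with the weights $A_j$.

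\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that, for every state $\rho$, every $M\ge2$ and every $n\ge1$,
$$\E[s_{\hJ}]\le240\min_js_j+C_0\frac{\log M}{n}.$$
\end{theorem}
The proof gives $C_0=2\cdot10^5$; we have not tried to reduce it. The following corollary applies to any bounded loss, and so to any number of classes.

\begin{corollary}\label{bern}
Let $0\le L_1,\dots,L_M\le1$ be operators, and run the procedure with $D_{jk}=L_j-L_k$. Put $R_j=\tr(\rho L_j)$ and $V_{jk}=\tr(\rho(L_j-L_k)^2)$. Let $k$ minimize $R_k$, and let $t=C_0(\log M)/n$. Then
\begin{equation}\label{bern1}
\E[R_{\hJ}]-R_k\le\sqrt{t\,\E[V_{\hJ k}]}+t .
\end{equation}
Moreover, $\E[R_{\hJ}]-R_k\le2\sqrt{tR_k}+3t$.
\end{corollary}
In particular, if some loss has expectation zero, the rate is $(\log M)/n$.

We return to classification, and write $\hat f_n=f_{\hJ}$ for the rule selected with $L_j=L_{f_j}$.

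\begin{theorem}[{\bf Oracle inequality}]\label{margin}
Let $\kappa\ge1$ and assume that $\rho$ satisfies MA($\kappa$). For every dictionary $\cF$ of $M\ge2$ prediction rules and every $n\ge1$,
$$\E[\cE(\hat f_n)]\le\cE_\cF+C_1\gamma(\cF,\rho,n,\kappa),$$
where $C_1$ depends only on $c_0$. Consequently, for $0<a\le1$,
\begin{equation}\label{nonexact}
\E[\cE(\hat f_n)]\le(1+a)\cE_\cF+C_2\Big(\frac{\log M}{n}\Big)^{\frac{\kappa}{2\kappa-1}},
\end{equation}
where $C_2$ depends only on $a$ and $c_0$.
\end{theorem}

The proof uses (\ref{MA}) only for $f\in\cF$. The next proposition derives (\ref{MA}) from conditions on the state alone. We write $H_+$ for the positive part of a Hermitian operator $H$.

\begin{proposition}\label{suff}
If $|\Delta|\ge h\rho^X$ for some $h>0$, then MA($1$) holds with $c_0=4/h$. If, for some $c,\alpha>0$,
\begin{equation}\label{tsyb}
\tr\big(\rho^X-|\Delta|/t\big)_+\le c\,t^\alpha\qquad\text{for all }t>0,
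\end{equation}
then MA($1+1/\alpha$) holds with $c_0=4(1+c)$.
\end{proposition}

For diagonal states, with $\eta(x)=\mathbb P(Y=1|X=x)$, the left side of (\ref{tsyb}) is at most $\mathbb P(|2\eta(X)-1|\le t)$. The two conditions therefore extend those of Massart and Tsybakov.

For a noncommutative example, take two equally likely, distinct pure states $\phi_+,\phi_-$. Let $P$ be the projector on their span, and let $h=\frac12(1-|\langle\phi_+,\phi_-\rangle|^2)^{1/2}$. Then $|\Delta|=hP\ge h\rho^X$. Thus (\ref{nonexact}) holds with residual $(\log M)/n$ for every dictionary, although the Bayes risk may be large.

The classical problem is a special case of ours, so its lower bounds apply. For completeness we include one, obtained from the usual hypercube construction as in \cite{tsy,lec}.

\begin{theorem}[{\bf Lower bound}]\label{lower}
Let $\kappa\ge1$ and $2\le M\le2^n$. There are a space $\cH$ and a dictionary $\cF$ of at most $M$ rules with the following property. For every procedure returning a prediction rule $\bar f_n$, not necessarily in $\cF$, there is a state satisfying MA($\kappa$) with $c_0=12$ for which $\cE_\cF=0$ and
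$$\E[\cE(\bar f_n)]\ge\frac1{32}\Big(\frac{\lfloor\log_2M\rfloor}{n}\Big)^{\frac{\kappa}{2\kappa-1}}.$$
\end{theorem}

Hence the optimal rate of aggregation under the margin assumption is the same for noncommuting classifiers as for classical ones.

\section{Adaptivity to the Margin and to Complexity}\label{adapt}

In \cite{lec}, adaptive classifiers are obtained by aggregating within each of several nets and then aggregating the results. We follow this scheme, except that each net needs its own copies.

Let $\cF_1,\dots,\cF_r$ be finite dictionaries with at least two elements each, where $2\le r\le\sqrt n/2$. Apply the procedure of Section~\ref{oracle} to $\cF_i$, using $\lfloor n/(4i^2)\rfloor$ fresh copies. This uses at most $n/2$ copies in total. With the remaining copies, apply the procedure to the $r$ selected rules, and call the result $\hat f_n^{\rm ad}$.

\begin{theorem}\label{sieves}
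Let $0<a\le1$ and assume that $\rho$ satisfies MA($\kappa$). Then
$$\E[\cE(\hat f_n^{\rm ad})]\le\min_{i\le r}\left\{(1+a)\cE_{\cF_i}+C_3\Big(\frac{i^2\log|\cF_i|+\log r}{n}\Big)^{\frac{\kappa}{2\kappa-1}}\right\},$$
where $C_3$ depends only on $a$ and $c_0$.
\end{theorem}

Now let $\cH$ be the space of $q\ge2$ qubits. Let $\cC_G$ be the set of rules that apply at most $G$ arbitrary two-qubit gates and then read the first qubit in the standard basis.

\begin{corollary}\label{circuits}
For every $n\ge2$ there is a procedure, depending only on $n$ and $q$, whose output $\hat f_n^{\rm ad}$ has the following property. For every $\kappa\ge1$, every state satisfying MA($\kappa$), every $G\ge1$ and every $0<a\le1$,
$$\E[\cE(\hat f_n^{\rm ad})]\le(1+a)\inf_{f\in\cC_G}\cE(f)+C_4\Big(\frac{G\log^2(2G)\log(qn)}{n}\Big)^{\frac{\kappa}{2\kappa-1}},$$
where $C_4$ depends only on $a$ and $c_0$.
\end{corollary}

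The rate is nearly $G/n$ when $\kappa=1$ and the Bayes rule is a circuit of size $G$. The dimension $2^q$ enters only through $\log q$, and only one copy of each training example is needed.

\section{Proofs}\label{proofs}

For an operator $T$, put $\Rel T=(T+T^\dagger)/2$. On positive definite operators, the logarithm preserves the order and the inverse reverses it \cite{bha}. We also use the following form of the Cauchy--Schwarz inequality: for a positive definite $T$ and a vector $\xi$,
\begin{equation}\label{CS}
|\xi\rangle\langle\xi|\le\langle\xi,T^{-1}\xi\rangle\,T .
\end{equation}

Let $\psi$ be a purification of $\rho$. This is a unit vector in the tensor product of the system with an auxiliary space, such that $\langle\psi,(H\otimes I)\psi\rangle=\tr(\rho H)$ for all $H$. We write $H$ for $H\otimes I$. Put
$$Q=I-|\psi\rangle\langle\psi|,\qquad \Psi=\psi^{\otimes N},\qquad \cN=\sum_{l=1}^NQ^{(l)},$$
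where $Q^{(l)}$ acts on the $l$-th copy. Then $\cN\ge0$ and $\cN\Psi=0$. These objects depend on $\rho$ and are used only in the analysis.

We first prove three inequalities on a single copy.

\begin{lemma}\label{one}
Let $D$ be Hermitian with $\|D\|\le1$, and define $\mu$, $v$ and $s=s(D)$ by (\ref{score}). For $0<\lambda\le1/16$, put $G=\lambda D-4\lambda^2D^2$ and $B=e^G$.
\begin{enumerate}
\item[(a)] $\tr(\rho B)\le1+s$.
\item[(b)] $\Rel(QB)\ge(G-2s)B$.
\item[(c)] If $\mu>0$ and $\lambda_*/2\le\lambda\le\lambda_*$, where $\lambda_*=\mu/(16(v+\mu))$, then $Q+G\ge s/60$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Let $|z|\le1/16$ and $g=z-4z^2$. Then $|g|\le5|z|/4\le5/64$. We have
$$e^g\le1+g+g^2,\qquad \cosh^2(g/2)\le1+\frac{g^2}2,\qquad \frac1{1\mp g}=1\pm g+\frac{g^2}{1\mp g}.$$
Since $g^2\le25z^2/16$ and $1\mp g\ge59/64$, it follows that
\begin{equation}\label{scalar}
\max\Big(e^g,\frac{\cosh^2(g/2)}{1-g}\Big)\le1+z-z^2,\qquad \frac1{1+g}\le1-z+6z^2 .
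\end{equation}
Also,
\begin{equation}\label{drift}
\lambda\mu-\lambda^2v\le s .
\end{equation}
This is clear if $\mu\le0$. If $0<\mu\le v$, the left side is at most $\mu^2/(4v)\le s$. If $\mu>v$, it is at most $\mu/2\le s$. Applying (\ref{scalar}) to the eigenvalues $z$ of $\lambda D$, and then (\ref{drift}), gives (a).

For (b), put $\xi=\cosh(G/2)\psi$ and $\zeta=\sinh(G/2)\psi$, so that $B^{\pm1/2}\psi=\xi\pm\zeta$. Then
$$B^{-1/2}\Rel(QB)B^{-1/2}=I-\Rel|\xi-\zeta\rangle\langle\xi+\zeta|=I-|\xi\rangle\langle\xi|+|\zeta\rangle\langle\zeta| .$$
By (\ref{scalar}) and (\ref{drift}), $\langle\xi,(I-G)^{-1}\xi\rangle\le1+s$. So (\ref{CS}) gives
$$I-|\xi\rangle\langle\xi|\ge I-(1+s)(I-G)=G-s(I-G)\ge G-2s .$$
Multiplying by $B^{1/2}$ on both sides proves (b).

For (c), put $\beta=\lambda\mu-6\lambda^2v$. Since $\lambda v\le\mu/16$ and $\lambda\mu\ge s/32$, we have $\beta\ge5s/256$. By (\ref{scalar}), $\langle\psi,(I+G)^{-1}\psi\rangle\le1-\beta$. Using (\ref{CS}) again,
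$$Q+G=(I+G)-|\psi\rangle\langle\psi|\ge\beta(I+G)\ge\frac{59}{64}\cdot\frac{5s}{256}\ge\frac s{60}. \eqno\square$$

\medskip
From now on, $n\ge2$. We condition on Step 1, which leaves the $N$ copies of Step 3 in the state $\rho^{\otimes N}$. With $v_{jk}=\tr(\rho D_{jk}^2)$, define
$$\Lambda=\max_{j,k}\Big|\log\frac{T_{jk}}{1+mv_{jk}}\Big|,\qquad b=2\log M+5+\frac\Lambda2 .$$

\begin{lemma}\label{many}
For every $j$,
\begin{align}
\langle\Psi,Z_j\Psi\rangle&\le2e^{Ns_j},\label{m1}\\
\Rel(\cN Z_j)&\ge-(1+2Ns_j)Z_j,\label{m2}\\
\cN&\ge\frac{Ns_j}{80}-b-\log Z_j.\label{m3}
\end{align}
Moreover, over the randomness of Step 1, $\E[\Lambda]\le\log(3M^2)$.
\end{lemma}

\noindent{\bf Proof.} Each $X=X_{jki}$ has the form $B^{\otimes N}$, with $B=e^G$ as in Lemma~\ref{one} and $s(D_{jk})\le s_j$. Part (a) gives $\langle\Psi,X\Psi\rangle\le e^{Ns_j}$, and hence (\ref{m1}).

Next, tensor the inequality (b) on the $l$-th copy with the positive operator $B$ on each other copy, and sum over $l$. Since $\log X=\sum_lG^{(l)}$ and $x\log x\ge-1$, we get
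$$\Rel(\cN X)\ge X\log X-2Ns_jX\ge-I-2Ns_jX .$$
Sum these inequalities with the coefficients in (\ref{weights}) and add $\cN\ge0$. As $Z_j\ge I$, this proves (\ref{m2}).

We turn to (\ref{m3}). If $Ns_j<1$, the right side is negative and there is nothing to prove. Otherwise, choose $k$ with $s(D_{jk})=s_j$, and write $\mu,v,s,T,\lambda_*$ for the quantities associated with $D_{jk}$. Since $\lambda_*\le1/16$, there is an admissible $i$ with $\lambda_*/2<\lambda_{jki}\le\lambda_*$. Put $w=2^{-|i|}/(3M)$. Then $wX_{jki}\le Z_j$. Summing (c) over the copies and using the monotonicity of the logarithm,
\begin{equation}\label{pre}
\cN\ge\frac{Ns}{60}-\log X_{jki}\ge\frac{Ns}{60}-\log\frac1w-\log Z_j .
\end{equation}
To bound $\log(1/w)$, consider
$$r=(16\lambda_*)^2(1+mv)=\frac{s(1+mv)}{v+\mu}.$$
We have $r\le1+ms\le2Ns$. If $\mu\ge v$, then $r\ge1/4$. If $\mu<v$, then $v\le1$ gives $r\ge s(1+m)/2\ge1/(2M^2)$. Therefore $|\log r|\le\log(2M^2Ns)$.

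The number $4^i=(16\lambda_{jki})^2T$ is within a factor $4$ of $rT/(1+mv)$. Hence
$$\log\frac1w\le\log(6M)+\frac12\log(2M^2Ns)+\frac\Lambda2\le\frac{Ns}{240}+b,$$
where we used $\log x\le x/120+\log120$. Inserting this in (\ref{pre}) proves (\ref{m3}).

Finally, $T_{jk}-1$ is binomial with parameters $m$ and $v=v_{jk}$. Thus
$$\E[T_{jk}]=1+mv,\qquad \E[1/T_{jk}]\le\min\Big(1,\frac1{(m+1)v}\Big)\le\frac2{1+mv}.$$
Summing over the pairs gives $\E[e^\Lambda]\le3M^2$, and Jensen's inequality finishes the proof.\hfill$\square$

\medskip
The next lemma combines (\ref{m2}) and (\ref{m3}). The fractional power in (\ref{weights}) gives the unfavourable bound (\ref{m2}) the small weight $\theta$, and the favourable bound (\ref{m3}) the weight $1-\theta$.

\begin{lemma}\label{key}
For every $j$,
$$\Rel(\cN A_j)\ge\Big(\frac{Ns_j}{240}-b-1-\log Z_j\Big)A_j .$$
\end{lemma}

\noindent{\bf Proof.} We drop the index $j$. Let $\nu(dt)=\pi^{-1}\sin(\pi\theta)\,t^{-\theta}dt$ on $(0,\infty)$. For $z>0$,
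\begin{equation}\label{integrals}
\int\frac{\nu(dt)}{z+t}=z^{-\theta},\qquad \int\frac{z\,\nu(dt)}{(z+t)^2}=\theta z^{-\theta},\qquad \int\frac{t\,\nu(dt)}{(z+t)^2}=(1-\theta)z^{-\theta}.
\end{equation}
The first formula is the beta integral. The second follows by differentiation in $z$, and the third by subtraction.

For $t>0$ we have the identity
$$\Rel\big(\cN(Z+t)^{-1}\big)=(Z+t)^{-1}\big[\Rel(\cN Z)+t\cN\big](Z+t)^{-1}.$$
By (\ref{m2}) and (\ref{m3}), the operator in brackets is at least
$$-(1+2Ns)Z+t\Big(\frac{Ns}{80}-b-\log Z\Big).$$
This lower bound is a function of $Z$ alone, so it commutes with $(Z+t)^{-1}$. Integrating against $\nu$ and using (\ref{integrals}), we obtain
$$\Rel(\cN A)\ge\Big[-\theta(1+2Ns)+(1-\theta)\Big(\frac{Ns}{80}-b-\log Z\Big)\Big]A .$$
For $\theta=1/250$ we have $(1-\theta)/80-2\theta\ge1/240$. Since $b\ge0$ and $\log Z\ge0$, the lemma follows.\hfill$\square$

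\medskip\noindent{\bf Proof of Theorem \ref{main}.} For $n=1$ the result is trivial, because $s_j\le1$. Let $n\ge2$ and condition on Step 1. Put $y_u=(S+u)^{-1}\Psi$. The probability of outcome $j$ is
$$p_j=\int_0^\infty\langle y_u,A_jy_u\rangle\,du .$$
We have $\cN(S+u)y_u=\cN\Psi=0$. Taking the inner product with $y_u$, and then the real part, gives
$$\sum_j\langle y_u,\Rel(\cN A_j)y_u\rangle=-u\langle y_u,\cN y_u\rangle\le0 .$$
Insert Lemma~\ref{key} and integrate in $u$. Since $\log Z_j=-\theta^{-1}\log A_j$, this yields
\begin{equation}\label{global}
\frac N{240}\sum_jp_js_j\le b+1+\frac1\theta\int_0^\infty\sum_j\langle y_u,(-A_j\log A_j)y_u\rangle\,du .
\end{equation}

To bound the integral, put
$$\tau=\int_0^\infty\|y_u\|^2du=\langle\Psi,S^{-1}\Psi\rangle .$$
For all $x,c>0$ we have $-x\log x\le x\log(1/c)+c-x$. Apply this to each $A_j$, with $c=1/(M\tau)$. Since $\sum_jp_j=1$, the integral in (\ref{global}) is at most
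$$\log(1/c)+Mc\tau-1=\log(M\tau).$$
Let $k$ minimize $s_k$. From $S\ge A_k$ we get $S^{-1}\le Z_k^\theta$. Jensen's inequality and (\ref{m1}) then give
$$\tau\le\langle\Psi,Z_k\Psi\rangle^\theta\le\big(2e^{Ns_k}\big)^\theta .$$
Therefore
$$\frac N{240}\sum_jp_js_j\le b+1+250\log M+\log2+Ns_k .$$
We now average over Step 1. By Lemma~\ref{many}, the right side has expectation at most
$$Ns_k+253\log M+8\le Ns_k+265\log M .$$
Since $N\ge n/3$, the theorem holds with $C_0=2\cdot10^5$.\hfill$\square$

\medskip\noindent{\bf Proof of Corollary \ref{bern}.} We have $\|L_j-L_l\|\le1$ for all $j,l$, and $s_k=0$. So Theorem~\ref{main} gives $\E[s_{\hJ}]\le t$. Put $x_j=R_j-R_k\ge0$ and $x=\E[x_{\hJ}]$. By (\ref{score}), $x_j^2\le s_j(V_{jk}+x_j)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{quad}
x^2\le t\big(\E[V_{\hJ k}]+x\big),
\end{equation}
which implies (\ref{bern1}).

Moreover, $(L_j-L_k)^2\le2L_j^2+2L_k^2\le2L_j+2L_k$. Hence $\E[V_{\hJ k}]\le4R_k+2x$. Then (\ref{quad}) gives $x^2\le4tR_k+3tx$, and the second bound follows.\hfill$\square$

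\medskip\noindent{\bf Proof of Theorem \ref{margin}.} If $\log M>n$, then $\gamma\ge1$ and the result is trivial. Assume $\log M\le n$, and keep the notation of the previous proof. By (\ref{MA}),
$$V_{jk}=\frac14\tr\big(\rho^X(f_j-f_k)^2\big)\le\frac{c_0}2\big(\cE(f_j)^{1/\kappa}+\cE(f_k)^{1/\kappa}\big).$$
We have $\cE(f_k)=\cE_\cF$ and $\E[\cE(\hat f_n)]=\cE_\cF+x$. Jensen's inequality and the subadditivity of $y\mapsto y^{1/\kappa}$ give $\E[V_{\hJ k}]\le c_0(\cE_\cF^{1/\kappa}+x^{1/\kappa})$. So (\ref{bern1}) yields
$$x\le t+\sqrt{c_0t\,\cE_\cF^{1/\kappa}}+\sqrt{c_0t}\;x^{1/(2\kappa)} .$$
By Young's inequality, the last term is at most $x/2+(c_0t)^{\kappa/(2\kappa-1)}$. Since $1/2<\kappa/(2\kappa-1)\le1$ and $\log M\le n$, we conclude that $x\le C_1\gamma$, with $C_1\ge1$ depending only on $c_0$.

For (\ref{nonexact}), apply Young's inequality once more:
$$C_1\sqrt{\frac{\cE_\cF^{1/\kappa}\log M}n}\le a\,\cE_\cF+\frac{C_1^2}a\Big(\frac{\log M}n\Big)^{\frac\kappa{2\kappa-1}}. \eqno\square$$

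\medskip\noindent{\bf Proof of Proposition \ref{suff}.} Let $W=(f-f^*)^2$. Then $0\le W\le4$ and $W\le2-ff^*-f^*f$. Since $|\Delta|f^*=f^*|\Delta|=\Delta$,
\begin{equation}\label{W}
\tr(|\Delta|W)\le2\big(\tr|\Delta|-\tr(\Delta f)\big)=4\cE(f).
\end{equation}
This proves the first statement. Under (\ref{tsyb}), for every $t>0$,
$$\tr(\rho^XW)\le\frac{\tr(|\Delta|W)}t+4\tr\big(\rho^X-|\Delta|/t\big)_+\le\frac{4\cE(f)}t+4ct^\alpha .$$
Take $t=\cE(f)^{1/(1+\alpha)}$, or let $t\to0$ if $\cE(f)=0$.\hfill$\square$

\medskip\noindent{\bf Proof of Theorem \ref{lower}.} Put
$$p=\lfloor\log_2M\rfloor,\qquad h=\frac12\Big(\frac pn\Big)^{\frac{\kappa-1}{2\kappa-1}},\qquad w=\frac1{16nh^2}.$$
Then $h\le1/2$ and $pw=\frac14(p/n)^{1/(2\kappa-1)}\le1/4$. Let $\cH=\mathbb C^{p+1}$, with coordinates $0,\dots,p$. For $\sigma\in\{-1,1\}^p$, consider the diagonal state with
$$\rho^X=\operatorname{diag}(1-pw,w,\dots,w),\qquad \Delta=\operatorname{diag}(1-pw,wh\sigma_1,\dots,wh\sigma_p).$$
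Let $\cF$ consist of the $2^p$ Bayes rules $\operatorname{diag}(1,\sigma_1,\dots,\sigma_p)$.

For any rule $f$, diagonal or not, (\ref{W}) and $W\le4$ give
$$\tr(\rho^XW)\le4\cE(f)+4\min\big(pw,\cE(f)/h\big).$$
The minimum is at most $(pw)^{1-1/\kappa}(\cE(f)/h)^{1/\kappa}\le2\cE(f)^{1/\kappa}$. Since $\cE(f)\le1$, MA($\kappa$) holds with $c_0=12$.

A measurement on diagonal states is a randomized function of the corresponding classical sample. If two vectors $\sigma$ differ in one coordinate, the Kullback--Leibler divergence between the two laws of this sample is
$$nwh\log\frac{1+h}{1-h}\le4nwh^2=\frac14 .$$
By Pinsker's inequality, their total variation distance is at most $1/2$. Hence, for uniform $\sigma$ and each $i\ge1$, the mean of $(1-\sigma_i(\bar f_n)_{ii})/2$ is at least $1/4$. Finally, $\cE(f)\ge wh\sum_{i\ge1}(1-\sigma_if_{ii})/2$. The average excess risk is therefore at least $pwh/4=\frac1{32}(p/n)^{\kappa/(2\kappa-1)}$.\hfill$\square$

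\medskip\noindent{\bf Proof of Theorem \ref{sieves}.} Let $\hat g_i$ be the rule selected from $\cF_i$. Apply (\ref{nonexact}) to the second stage, conditionally on the first, with $a/3$ in place of $a$. This gives
$$\E[\cE(\hat f_n^{\rm ad})]\le\Big(1+\frac a3\Big)\min_i\E[\cE(\hat g_i)]+C_2\Big(\frac{2\log r}n\Big)^{\frac\kappa{2\kappa-1}}.$$
Now apply (\ref{nonexact}) to each $\hat g_i$, again with $a/3$. To conclude, use $\lfloor n/(4i^2)\rfloor\ge n/(8i^2)$ and $(1+a/3)^2\le1+a$.\hfill$\square$

\medskip\noindent{\bf Proof of Corollary \ref{circuits}.} If $n<400$ or $G>n$, the bound is trivial for $C_4$ large enough. For $n\ge400$, take $r=\lceil\log_2n\rceil$, which is at most $\sqrt n/2$.

For $0<\delta\le1$, a volume argument in $\mathbb R^{32}$ shows that the two-qubit gates have a $\delta$-net in operator norm with at most $(3/\delta)^{32}$ elements. Let $\cF_i$ consist of the rules given by circuits with exactly $2^i$ gates, taken from such a net with $\delta=1/(2^in)$. Each gate has at most $q^2$ positions, so $\log|\cF_i|\le C2^i\log(qn)$ for $i\le r$, with $C$ absolute.

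Every circuit with at most $2^i$ gates, padded with identities, is within $1/n$ in operator norm of one of these circuits. The risks of the two rules then differ by at most $1/n$. Apply Theorem~\ref{sieves}, and evaluate the minimum at $i=\max(1,\lceil\log_2G\rceil)$.\hfill$\square$

\end{document}
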